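\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newenvironment{subproof}{\par\noindent {\it Subproof}.\ }{\hfill$\lozenge$\par\medskip}

\title{Bispindles in strong digraphs: a short proof and a linear bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The bispindle $B(k_1,k_2;k_3)$ consists of three internally disjoint dipaths: two from $x$ to $y$, of lengths $k_1$ and $k_2$, and one from $y$ to $x$, of length $k_3$. Cohen, Havet, Lochet and Lopes proved that every strong digraph with chromatic number greater than some $\gamma_k=k^{O(k)}$ contains a subdivision of $B(k,1;k)$. We give a short self-contained proof of this theorem with $\gamma_k=6k-3$, which is within a factor $3$ of the optimum. The same method shows that chromatic number greater than $24k$ forces a subdivision of $B(k,k;k)$, which confirms a conjecture of these authors.
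\end{abstract}

\section{Introduction}

Colourings of a digraph $D$ always refer to its underlying graph, and $\chi(D)$ is the chromatic number of that graph. By the theorem of Gallai~\cite{Gal68} and Roy~\cite{Roy67}, $D$ has a directed path, or \emph{dipath}, on $\chi(D)$ vertices. For strongly connected (\emph{strong}) digraphs, Bondy proved the analogue for cycles.

\begin{theorem}[Bondy~\cite{Bon76}]
A strong digraph $D$ on at least two vertices has a directed cycle with at least $\chi(D)$ vertices.
\end{theorem}

One may ask which other digraphs have a subdivision in every strong digraph of large chromatic number. Cohen, Havet, Lochet and Nisse~\cite{CHLN} showed that the cycles with two blocks do, with a bound that is quartic in the length of the cycle. Kim, Kim, Ma and Park~\cite{KKMP} made the bound quadratic, and Zheng, Lu, Wang and Chen~\cite{ZLWC} recently made it linear.

A directed cycle and a cycle with two blocks are both present in the \emph{bispindle} $B(k_1,k_2;k_3)$. This digraph is the union of three internally disjoint dipaths, two from a vertex $x$ to a vertex $y$, of lengths $k_1$ and $k_2$, and one from $y$ to $x$, of length $k_3$. Cohen, Havet, Lochet and Lopes~\cite{CHLL} showed that large chromatic number in a strong digraph does not force three dipaths in one direction, nor two in each direction. They proposed the following for the remaining case.

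\begin{conjecture}[Cohen et al.~\cite{CHLL}]\label{conj}
For all positive integers $k_1,k_2,k_3$, the strong digraphs with no subdivision of $B(k_1,k_2;k_3)$ have bounded chromatic number.
\end{conjecture}

Their main theorem is the case $k_2=1$.

\begin{theorem}[Cohen et al.~\cite{CHLL}]\label{th:CHLL}
For each positive integer $k$ there is a constant $\gamma_k$ such that every strong digraph $D$ with $\chi(D)>\gamma_k$ contains a subdivision of $B(k,1;k)$.
\end{theorem}

Their proof is a long analysis of a maximal collection of long directed cycles with small pairwise intersections, and it gives a constant of order $k^{\Theta(k)}$. We know of no other proof. Since then, Al-Mniny and Ghazal~\cite{AG} have verified Conjecture~\ref{conj} for Hamiltonian digraphs, and Al-Mniny~\cite{Alm} has verified it for $k_3=1$.

In Sections~\ref{sec:prelim} to~\ref{sec:k1k}, we prove the following form of Theorem~\ref{th:CHLL} from first principles.

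\begin{theorem}\label{th:main}
Let $k\geq 2$ and let $D$ be a strong digraph. If $\chi(D)>6k-3$, then $D$ contains a subdivision of $B(k,1;k)$.
\end{theorem}

This also covers $k=1$, because $B(2,1;2)$ is a subdivision of $B(1,1;1)$. The bound cannot be lowered below $2k-1$, since $B(k,1;k)$ has $2k$ vertices and so does not fit in a strong tournament of order $2k-1$.

The difficulty in finding a bispindle is to keep the $(y,x)$-dipath away from the other two. This is easy if the digraph has a spanning out-tree whose leaves all dominate the root: one walks down to a leaf, jumps to the root, and walks down again. In Section~\ref{sec:layers}, we cut an arbitrary strong digraph into layers that have this form once the earlier layers are contracted, and we show that three palettes are enough to colour all the layers. In Section~\ref{sec:k1k}, we write down a colouring of one layer with $2k-1$ colours.

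The reduction to one layer is valid for all the bispindles above. In Section~\ref{sec:kkk}, which is not needed for Theorem~\ref{th:main}, we use it to prove Conjecture~\ref{conj} in full.

\begin{theorem}\label{th:kkk}
Let $k\geq 2$ and let $D$ be a strong digraph. If $\chi(D)>24k$, then $D$ contains a subdivision of $B(k,k;k)$, and hence of $B(k_1,k_2;k_3)$ for all $k_1,k_2,k_3\leq k$.
\end{theorem}

Several of our tools are borrowed. Contracting strong subdigraphs is central to~\cite{CHLL} and~\cite{KKMP}. Final out-trees come from the work of El-Sahili and Kouider~\cite{EK} on paths with two blocks (see also~\cite{AHT}), and Al-Mniny and Ghazal~\cite{AG} combine them with levels taken modulo $k$ to find cycles with two blocks. Colouring a vertex by the length of a longest dipath is the idea of Gallai and Roy. The layering of Section~\ref{sec:layers} is modelled on the familiar breadth-first layering of a graph, but we have not seen this directed version elsewhere.

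\section{Definitions and preliminaries}\label{sec:prelim}

Digraphs are finite and have no loops or parallel arcs; opposite arcs are allowed. A vertex $u$ \emph{dominates} $v$ if $uv$ is an arc. The \emph{converse} of a digraph is obtained by reversing all its arcs. As in~\cite{CHLL}, $P[a,b]$ is the dipath from $a$ to $b$ along a dipath or directed cycle $P$, the symbol $\odot$ denotes concatenation, and a digraph is \emph{$B$-subdivision-free} if no subdigraph of it is a subdivision of $B$. Note that $B(k_1,k_2;k_3)$ is isomorphic to its converse.

\smallskip

An \emph{out-tree} $T$ with \emph{root} $r$ is a tree whose edges are all directed away from $r$. If $T$ has a dipath from $u$ to $v$, possibly of length $0$, we denote it by $T[u,v]$ and call $u$ an \emph{ancestor} of $v$ and $v$ a \emph{descendant} of $u$. The \emph{level} $\ell(v)$ is the length of $T[r,v]$, and $u\wedge v$ is the common ancestor of $u$ and $v$ with the largest level. A \emph{leaf} is a vertex with no out-neighbour in $T$. A strong digraph has a spanning out-tree rooted at any prescribed vertex.

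A spanning out-tree $T$ of a digraph $D$ is \emph{final} if, for every arc $uv$ of $D$, either $\ell(u)<\ell(v)$ or $v$ is an ancestor of $u$. Equivalently:
\begin{itemize}
\item[$(\ast)$] adjacent vertices $u,v$ have different levels, and if $\ell(u)<\ell(v)$ and $vu$ is an arc, then $u$ is an ancestor of $v$.
\end{itemize}
The next two lemmas are standard (compare~\cite{EK} and~\cite{KKMP}, respectively). We include their proofs.

\begin{lemma}\label{lem:final}
Every vertex $r$ of a strong digraph is the root of a final spanning out-tree.
\end{lemma}

\begin{proof}
Take a spanning out-tree with root $r$ that maximises the sum of the levels. Suppose that $uv$ is an arc such that $\ell(v)\leq\ell(u)$ and $v$ is not an ancestor of $u$. Replacing the tree arc entering $v$ by $uv$ gives a spanning out-tree in which the descendants of $v$ have larger levels and the other levels are unchanged, a contradiction.
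\end{proof}

For $H\subseteq V(D)$, let $N^-(H)$ be the set of vertices outside $H$ that dominate a vertex of $H$, and let $N^+(H)$ be the set of vertices outside $H$ that are dominated by a vertex of $H$. The \emph{contraction} $D/H$ is obtained from $D-H$ by adding a vertex $r$, the arcs $vr$ for $v\in N^-(H)$, and the arcs $rv$ for $v\in N^+(H)$. If $D$ is strong and $H\neq\emptyset$, then $D/H$ is strong.

\begin{lemma}\label{lem:contract}
Let $B=B(k_1,k_2;k_3)$. If $D$ is $B$-subdivision-free and $D[H]$ is strong, then $D/H$ is $B$-subdivision-free.
\end{lemma}

\begin{proof}
Suppose that $D/H$ contains a subdivision $S$ of $B$. Then $S$ contains the new vertex $r$. Passing to the converse if necessary, we may assume that in $S$ one arc enters $r$ and one or two arcs leave it. Replace these arcs by corresponding arcs of $D$. Let $p\in H$ be the head of the entering arc, and let $q_1,q_2\in H$ be the tails of the leaving arcs, with $q_1=q_2$ if there is only one. Take a spanning out-tree $T$ of $D[H]$ with root $p$, and replace $r$ by $T[p,q_1]\cup T[p,q_2]$. The vertex $q_1\wedge q_2$ takes over the role of $r$, and none of the three dipaths gets shorter. This gives a subdivision of $B$ in $D$, a contradiction.
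\end{proof}

\section{Layers and returning trees}\label{sec:layers}

A \emph{returning tree} of a digraph $F$ is a final spanning out-tree of $F$ in which every leaf dominates the root.

\begin{lemma}\label{lem:layers}
Let $B=B(k_1,k_2;k_3)$ and let $c$ be a positive integer. Suppose that every $B$-subdivision-free digraph with a returning tree is $c$-colourable. Then every $B$-subdivision-free strong digraph is $3c$-colourable.
\end{lemma}

\begin{proof}
Let $D$ be strong and $B$-subdivision-free.

\begin{claim}\label{cl:grow}
Let $H$ be a nonempty proper subset of $V(D)$ with $D[H]$ strong, and let $N$ be either $N^-(H)$ or $N^+(H)$. There is a set $X$ with $N\subseteq X\subseteq V(D)\setminus H$ such that $D[H\cup X]$ is strong and $\chi(D[X])\leq c$.
\end{claim}

\begin{subproof}
The converse of $D$ is also strong and $B$-subdivision-free, so we may assume that $N=N^-(H)$. This set is nonempty because $D$ is strong. By Lemma~\ref{lem:final}, $D/H$ has a final spanning out-tree $T_0$ rooted at the new vertex $r$. Let $T$ be the union of the dipaths $T_0[r,v]$ for $v\in N$, and set $X=V(T)\setminus\{r\}$.

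The leaves of $T$ lie in $N$, so they dominate $r$. Hence, within $D[H\cup X]$, every vertex of $X$ can be reached from $H$ and can reach $H$, and so $D[H\cup X]$ is strong. The vertices of $T$ have the same levels and ancestors as in $T_0$, so $T$ is a returning tree of the subdigraph $F$ of $D/H$ induced by $V(T)$. By Lemma~\ref{lem:contract}, $F$ is $B$-subdivision-free. Thus $\chi(D[X])\leq\chi(F)\leq c$.
\end{subproof}

Let $H_0=X_0$ consist of a single vertex. For $i=1,2,\dots$, as long as $H_{i-1}\neq V(D)$, apply Claim~\ref{cl:grow} to $H_{i-1}$, with $N=N^-(H_{i-1})$ if $i$ is odd and $N=N^+(H_{i-1})$ if $i$ is even. Call the resulting set $X_i$, and set $H_i=H_{i-1}\cup X_i$. Each $X_i$ is nonempty, so the process ends with a partition of $V(D)$ into $c$-colourable \emph{layers} $X_0,X_1,\dots,X_m$.

Of any two consecutive steps, one absorbs all in-neighbours of the current set and the other absorbs all its out-neighbours. So a vertex adjacent to a vertex of $X_i$ has been absorbed by the end of step $i+2$. In other words, no arc joins $X_i$ and $X_j$ when $j\geq i+3$. Take three disjoint palettes of $c$ colours, and colour $X_i$ from the palette numbered $i$ modulo $3$. This is a proper colouring of $D$.
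\end{proof}

\section{$B(k,1;k)$}\label{sec:k1k}

Given a returning tree of $F$, we call a dipath of $F$ \emph{rising} if the levels strictly increase along it.

\begin{lemma}\label{lem:k1k}
Let $k\geq 2$. If $F$ is $B(k,1;k)$-subdivision-free and has a returning tree, then $\chi(F)\leq 2k-1$.
\end{lemma}

\begin{proof}
Let $T$ be a returning tree, with root $r$. Let $h(v)$ be the largest length of a rising dipath starting at $v$. Using $(k-1)+k$ colours, set
\[
\phi(v)=\begin{cases}
(0,\,h(v)) & \text{if } h(v)\leq k-2,\\
(1,\,\ell(v)\bmod k) & \text{if } h(v)\geq k-1.
\end{cases}
\]
Suppose that $u$ and $v$ are adjacent and $\phi(u)=\phi(v)$. By $(\ast)$, we may assume that $\ell(u)<\ell(v)$, and then $uv$ is an arc or $u$ is an ancestor of $v$. In both cases there is a rising dipath from $u$ to $v$, so $h(u)>h(v)$. The common colour is therefore of the second kind, which gives
\[
h(v)\geq k-1 \qquad\text{and}\qquad \ell(v)-\ell(u)\geq k.
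\]

Let $Q$ be a longest rising dipath starting at $v$. As it cannot be extended, it ends at a leaf $z$. Thus $C=T[r,v]\odot Q\odot(z,r)$ is a directed cycle. Set $x=u\wedge v$. The dipath $C[x,v]=T[x,v]$ has length at least $\ell(v)-\ell(u)\geq k$. The dipath $C[v,x]$ contains $Q$ and the arc $zr$, so it also has length at least $k$.

If $uv$ is an arc, set $P=T[x,u]\odot(u,v)$. The internal vertices of $P$ have level less than $\ell(v)$ and are not ancestors of $v$, so they are not on $C$. If $uv$ is not an arc, then $vu$ is an arc and $u=x$; set $P=(v,u)$. In both cases $P$ is a dipath between $x$ and $v$, in one direction or the other, that meets $C$ only in its ends. It is not an arc of $C$, since $k\geq2$. Hence $C\cup P$ is a subdivision of $B(k,1;k)$, a contradiction. So $\phi$ is proper.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Lemma~\ref{lem:k1k}, we can apply Lemma~\ref{lem:layers} with $B=B(k,1;k)$ and $c=2k-1$. So every $B(k,1;k)$-subdivision-free strong digraph has chromatic number at most $6k-3$.
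\end{proof}

\section{$B(k,k;k)$}\label{sec:kkk}

To make all three dipaths long, we treat separately the vertices near the root, those near the leaves, and those in between. The argument for the vertices near the leaves resembles one that Al-Mniny and Ghazal~\cite{AG} use for cycles with two blocks. The final step, about crossing chords, is their argument for Hamiltonian digraphs.

\begin{lemma}\label{lem:kkk}
Let $k\geq 2$. If $F$ is $B(k,k;k)$-subdivision-free and has a returning tree, then $\chi(F)\leq 8k$.
\end{lemma}

\begin{proof}
Let $T$ be a returning tree, with root $r$. For $v\neq r$, let $R(v)$ be a $(v,r)$-dipath formed by a longest dipath of $T$ starting at $v$, followed by the arc from its last vertex to $r$. Partition $V(F)$ into three sets:
\begin{itemize}
\item $U$, the vertices of level less than $2k$;
\item $Y$, the vertices $v\notin U$ with no descendant of level $\ell(v)+k$;
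\item $W$, the remaining vertices.
\end{itemize}
Note that $R(v)$ has length more than $k$ for every $v\in W$. By $(\ast)$, colouring by levels shows that $\chi(F[U])\leq 2k$. The two claims below therefore complete the proof.

\begin{claim}
$\chi(F[Y])\leq 3k$.
\end{claim}

\begin{subproof}
Every descendant of a vertex of $Y$ is in $Y$. So, by $(\ast)$, any two adjacent vertices of $Y$ are the ends of a rising dipath of $F[Y]$. We thus colour $F[Y]$ properly by giving to each vertex the largest length of a rising dipath of $F[Y]$ that starts there. It remains to show that $F[Y]$ has no rising dipath $Q=(v_0,\dots,v_{3k})$.

Suppose that it has one, and let $y=v_i$ be the first vertex of $Q$ that is an ancestor of $v_{2k}$. Since $y\in Y$, we have $2k-i\leq\ell(v_{2k})-\ell(y)<k$, so $k<i\leq 2k$. Set $x=v_0\wedge y$, and consider the directed cycle $C$ and the rising dipath $P$ given by
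\[
C=T[r,y]\odot Q[y,v_{3k}]\odot R(v_{3k}),\qquad P=T[x,v_0]\odot Q[v_0,y].
\]
By the choice of $x$ and $y$, no internal vertex of $P$ is an ancestor of $y$. These vertices also have level less than $\ell(y)$, so they are not on $C$. The length of $P$ is at least $i>k$, the length of $C[x,y]$ is $\ell(y)-\ell(x)\geq i>k$, and the length of $C[y,x]$ is at least $3k-i\geq k$. Hence $C\cup P$ is a subdivision of $B(k,k;k)$, a contradiction.
\end{subproof}

\begin{claim}
$\chi(F[W])\leq 3k$.
\end{claim}

\begin{subproof}
Call two vertices \emph{comparable} if one is an ancestor of the other. Let $u,v\in W$ be incomparable, and set $x=u\wedge v$. Then $\ell(x)<k$, for otherwise $T[x,u]\odot R(u)$, $T[x,v]\odot R(v)$ and $T[r,x]$ form a subdivision of $B(k,k;k)$. So $T[x,u]$ and $T[x,v]$ have length more than $k$. It follows that $u$ and $v$ are not adjacent: if, say, $uv$ were an arc, then $T[x,u]\odot(u,v)$, $T[x,v]$ and $R(v)\odot T[r,x]$ would form a subdivision of $B(k,k;k)$.

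Let $K$ be a connected component of $F[W]$. We have just seen that adjacent vertices of $K$ are comparable. Hence all vertices of $K$ have the same ancestor of level $k$. Since incomparable vertices of $W$ have no common ancestor of level $k$, the vertices of $K$ are pairwise comparable. They therefore lie on a directed cycle $C=T[r,z]\odot(z,r)$, where $z$ is a leaf.

Split $V(K)$ into $k$ classes according to the level modulo $k$. If $a$ and $b$ are distinct vertices of one class, then $C[a,b]$ has length at least $k$: it is either $T[a,b]$ or a dipath containing $T[r,b]$. Suppose that two arcs within one class cross, that is, their four ends are distinct and alternate around $C$. We can name these arcs $aa'$ and $bb'$ so that $a,b,a',b'$ occur in this cyclic order on $C$. Then $(a,a')\odot C[a',b']$, $C[a,b]\odot(b,b')$ and $C[b',a]$ form a subdivision of $B(k,k;k)$, a contradiction. So each class induces an outerplanar graph, which is $3$-colourable. Thus $\chi(K)\leq 3k$.
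\end{subproof}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:kkk}]
By Lemma~\ref{lem:kkk}, we can apply Lemma~\ref{lem:layers} with $B=B(k,k;k)$ and $c=8k$.
\end{proof}

\end{document}
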